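\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\two}{\mathbf{2}}

\title[Expansions of squarefree algebras]{Expansions of squarefree groups and of algebras with a cube term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite group has finitely many expansions up to term equivalence if and only if its order is squarefree, and that all their clones are then generated by ternary functions. More generally, we define squarefree algebras by a commutator condition. We prove that every clone above a finite squarefree algebra $\bA$ with a $k$-cube term is generated in arity $|A|^{\max(3,k-1)}$. In congruence modular varieties, these hypotheses characterize the finite algebras whose nonindexed product with the two-element Boolean algebra has finitely many expansions. As an application, a set of squarefree size carries only finitely many nilpotent Mal'cev clones, which answers a question of Wynne.
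\end{abstract}
\maketitle

\section{Introduction}

Up to term equivalence, the expansions of a finite algebra $\bA$ form the lattice $\LL(\bA)$ of clones containing $\Clo(\bA)$. By \cite{BP}, this lattice is finite if $\bA$ has a near-unanimity term. For groups it can be infinite, as shown by P.~Idziak \cite{Idz}, A.~Bulatov \cite{Bul} and S.~Kreinecker \cite{Kre}.

In \cite{May} P.~Mayr proved that a set of squarefree size carries only finitely many clones containing a group operation and all constants. In \cite{Fio} S.~Fioravanti removed the constants for abelian groups: a finite abelian group has finitely many expansions exactly when its order is a product $p_1\cdots p_m$ of distinct primes, and their clones are then generated in arity $\max(p_1,\dots,p_m)$. His proof rests on clonoids between modules of coprime order, which were studied further in \cite{MW,FKR}. With such clonoids P.~Wynne \cite{Wyn} showed that a set of squarefree size carries finitely many $2$-nilpotent Mal'cev clones. In another direction, K.~Kearnes and \'A.~Szendrei \cite{KS} proved that a finite set carries finitely many clones that have a $k$-cube term and generate a residually small variety. Residual smallness, however, is not inherited by expansions.

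Our first result extends Fioravanti's dichotomy to all finite groups, with an arity bound that does not depend on the group.

\begin{Thm}\label{groups}
A finite group $\bG$ has finitely many expansions up to term equivalence if and only if $|G|$ is squarefree. In that case every clone containing $\Clo(\bG)$ is generated by its ternary functions. For $\bG=S_3$, binary functions do not suffice.
\end{Thm}

Finiteness does not depend on the group structure. It holds for algebras with a cube term, a class that contains all Mal'cev and all near-unanimity algebras, once squarefreeness is expressed by commutators. We call a covering pair of congruences $\alpha\prec\beta$ a \emph{$p$-quotient} if $\beta/\alpha$ is abelian and the sizes of its classes are powers of the prime $p$.

\begin{Def}
Let $\bA$ be a finite algebra in a congruence modular variety. A \emph{square} of $\bA$ consists of congruences
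\[
\alpha\prec\beta\le\gamma\prec\delta
\]
of a subalgebra of $\bA$ such that $\alpha\prec\beta$ and $\gamma\prec\delta$ are $p$-quotients for the same $p$, and $[\beta,\delta]\le\alpha$. The square is \emph{adjacent} if $\beta=\gamma$. We call $\bA$ \emph{squarefree} if it has no square.
\end{Def}

The main result of the paper is the following.

\begin{Thm}\label{main}
Let $\bA$ be a finite squarefree algebra with a $k$-cube term. Then every clone containing $\Clo(\bA)$ is generated by its functions of arity $|A|^{\max(3,k-1)}$. In particular, $\LL(\bA)$ is finite.
\end{Thm}

Both hypotheses become necessary if finiteness is required to survive a very simple product. Let $\bA\otimes\two$ be the algebra on $A\times\{0,1\}$ whose operations are the maps $(x,y)\mapsto(f(x),g(y))$, where $f\in\Clo(\bA)$ and $g$ is any Boolean function of the same arity.

\begin{Thm}\label{equiv}
Let $\bA$ be a finite algebra that is idempotent or lies in a congruence modular variety. The following are equivalent:
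\begin{enumerate}
\item $\bA$ has a cube term and is squarefree;
\item $\LL(\bA\otimes\two)$ is finite;
\item for every $l$, there are finitely many clones $\Clo(\bA_1\times\dots\times\bA_l)$, where the $\bA_j$ are expansions of $\bA$ to a common signature;
\item statement $(3)$ holds for $l=2$.
\end{enumerate}
\end{Thm}

In several classes we obtain an exact criterion for $\LL(\bA)$ itself. Rings are associative and are taken in the signature $(+,-,0,\cdot)$.

\begin{Cor}\label{classes}
\begin{enumerate}
\item A finite ring has finitely many expansions up to term equivalence if and only if all its nilpotent subrings have squarefree order.
\item Let $\bA$ be a finite algebra of finite type in a residually small congruence modular variety. Then $\LL(\bA)$ is finite if and only if $\bA$ has a cube term and is squarefree.
\end{enumerate}
\end{Cor}

The next corollary answers \cite[Question 1.7]{Wyn}.

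\begin{Cor}\label{nilp}
On a set of squarefree size there are, up to term equivalence, only finitely many algebras with a nilpotent Mal'cev reduct.
\end{Cor}

We prove Theorems \ref{main} and \ref{equiv} and the corollaries in Section \ref{bound}, and Theorem \ref{groups} in Section \ref{sgroups}. One case is left open. For algebras of finite type with a cube term that have squares, none of them adjacent, we do not give a criterion for the finiteness of $\LL(\bA)$ itself. Example \ref{example} shows that both outcomes occur.

\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$. Operations and congruences are applied to tuples componentwise. A \emph{section} of an algebra is a quotient of a subalgebra.

Let $k\ge2$. By \cite{BIM} and \cite[Theorem 3.5]{KS}, a variety has a \emph{$k$-cube term} if and only if it has a $(k+3)$-ary \emph{parallelogram term} $P$, satisfying
\begin{equation}\label{par}
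\begin{split}
P(x,x,y,\ z,y,\dots,y)&=y,\\
P(y,x,x,\ y,\dots,y,z,y,\dots,y)&=y,
\end{split}
\end{equation}
where in the second line $z$ is in any one of the positions $5,\dots,k+3$. Such a variety is congruence modular. The case $k=2$ is that of a Mal'cev term.

We use the commutator theory of \cite{FM}. A congruence modular variety has a \emph{difference term} $d$, which satisfies $d(x,x,y)=y$ and has the following property \cite[Proposition 5.7]{FM}. For congruences $\beta\le\delta$ of a member $\bA$, we have $[\beta,\delta]=0$ if and only if $d(x,y,y)=x$ for all $x\mathrel\beta y$ and
\begin{equation}\label{graph}
\{(x,y,z,d(x,y,z))\mid x\mathrel\beta y\mathrel\delta z\}
\end{equation}
is a subuniverse of $\bA^4$.

Suppose this holds, and let $X$ be a $\delta$-class. The maps $z\mapsto d(a,b,z)$ with $a,b\in X$ and $a\mathrel\beta b$ form an abelian group $M_X$. It acts freely on $X$, and its orbits are the $\beta$-classes in $X$. We write the action as $z+u$. Every polynomial operation $f$ satisfies
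\begin{equation}\label{lin}
f(x+u)=f(x)+L(u)\qquad\Bigl(x\in\prod_jX_j,\ u\in\prod_jM_{X_j}\Bigr),
\end{equation}
where the homomorphism $L$ depends only on $f$ and the $\delta$-classes $X_j$. If $\bA$ is finite and $\beta$ is an atom, all the $M_X$ are vector spaces over one field $\FF_p$. Thus every abelian prime quotient of a finite algebra is a $p$-quotient for a unique $p$.

Projective prime quotients have the same centralizer, and if one is a $p$-quotient, so is the other. The Jordan--H\"older theorem for finite modular lattices gives the following.
\begin{enumerate}
\item[(JH)] If $\theta_1\wedge\dots\wedge\theta_m=0$, each prime quotient below $\nu$ is projective to one between $\theta_i$ and $\theta_i\vee\nu$, for some $i$. Each prime quotient below $\eta\vee\eta'$ is projective to one below $\eta$ or below $\eta'$.
\end{enumerate}
A congruence $\eta$ of a finite algebra is \emph{neutral} if no prime quotient below it is abelian. In that case $[\eta,\eta]=\eta$.

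\section{Facts about functions on quotients}

In this section $\bQ$ is a finite algebra in a congruence modular variety and $p$ is a prime. Our goal is Lemma \ref{few}, a test for the vanishing of a sum of functions that factor through small quotients. It is essential that the test does not depend on the number of summands.

Let $\FF_p[Q]$ be the vector space with basis $\{e_x\mid x\in Q\}$. We extend operations on $Q$, and functions $Q^n\to\FF_p$, multilinearly. For a congruence $\eta$, let $\Delta(\eta)$ be the kernel of $\FF_p[Q]\to\FF_p[Q/\eta]$. For congruences $\eta_1,\dots,\eta_l$, let $\Delta(\eta_1,\dots,\eta_l)$ be the span of all $g(\omega_1,\dots,\omega_l)$, where $g$ is an $l$-ary polynomial operation and $\omega_i\in\Delta(\eta_i)$. Clearly
\begin{equation}\label{incl}
\Delta(\eta_1,\dots,\eta_l)\subseteq\Delta(\eta_1)\cap\dots\cap\Delta(\eta_l).
\end{equation}
By Mal'cev's description of congruence generation, it suffices to use $\omega_i=e_u-e_v$ with $(u,v)$ in a generating set of $\eta_i$. Hence the quotient map modulo $\theta$ sends $\Delta(\eta_1,\dots,\eta_l)$ onto the corresponding space for the congruences $(\eta_i\vee\theta)/\theta$. If $t$ is a polynomial operation and $a,b$ are $\eta_l$-related tuples, then changing one entry at a time gives
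\begin{equation}\label{tele}
t(\omega_1,\dots,\omega_{l-1},a)-t(\omega_1,\dots,\omega_{l-1},b)\in\Delta(\eta_1,\dots,\eta_l).
\end{equation}

\begin{Lem}\label{neutral}
If $\eta_1,\dots,\eta_l$ are neutral, equality holds in \eqref{incl}.
\end{Lem}

\begin{proof}
We use induction on $l$, for all $\bQ$ at once. The case $l=1$ is clear. Let $0\ne\omega\in\bigcap_i\Delta(\eta_i)$. Write $\omega=\sigma(z)$ with $z\in Q^N$, where $\sigma(w)=\sum_je_{w_j}$. The number of indices $j$ with $z_j$ in a given $\eta_i$-class is divisible by $p$. Put
\[
Z=\{w\in Q^N\mid z_j\mathrel{\eta_i}z_{j'}\Rightarrow w_j\mathrel{\eta_i}w_{j'}\text{ for all }i,j,j'\}.
\]
This subalgebra of $\bQ^N$ contains $z$ and all constant tuples $\bar u$. Let $\theta_j$ be its projection kernels, let $\eta=\bigvee_i\eta_i$, and let $\zeta$ be the restriction of $\eta^N$ to $Z$. By (JH), $\eta$ and $\zeta$ are neutral.

Let $\xi$ be the congruence of $Z$ generated by the pairs $(\bar u,\bar v)$ with $(u,v)\in\bigcup_i\eta_i$. Then $\zeta\le\xi\vee\theta_j$ for every $j$. If $\zeta$ lies below both $\xi\vee\theta$ and $\xi\vee\theta'$, then
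\[
\zeta=[\zeta,\zeta]\le[\xi\vee\theta,\xi\vee\theta']\le\xi\vee(\theta\wedge\theta').
\]
It follows that $\zeta\le\xi$.

Replace each entry of $z$ by a fixed representative of its $\eta$-class. The resulting $z'\in Z$ satisfies $\sigma(z')=0$ and $z\mathrel\xi z'$. Hence $\omega$ is a sum of elements
\[
\omega'=\sigma(g(\bar u))-\sigma(g(\bar v)),
\]
where $g$ is a unary polynomial of $Z$ and $(u,v)$ lies in some $\eta_i$. It suffices to treat one such $\omega'$, and by symmetry we may assume $i=l$.

Regard $\eta_l$ as a subalgebra $\mathbf E$ of $\bQ^2$. For $h<l$, let $\hat\eta_h\in\Con(\mathbf E)$ be generated by the pairs $((x,x),(y,y))$ with $x\mathrel{\eta_h}y$. It is neutral by (JH). Put $c_j=(g(\bar u)_j,g(\bar v)_j)\in E$. Since the parameters of $g$ lie in $Z$, the relation $z_j\mathrel{\eta_h}z_{j'}$ implies $c_j\mathrel{\hat\eta_h}c_{j'}$. Thus $\sum_je_{c_j}\in\bigcap_{h<l}\Delta(\hat\eta_h)$.

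By induction, this sum is a linear combination of values of polynomials of $\mathbf E$ whose $h$th argument has the form $e_{(x,x)}-e_{(y,y)}$ with $x\mathrel{\eta_h}y$. The linear map $e_{(a,b)}\mapsto e_a-e_b$ sends each such value to an element of the form \eqref{tele}, and it sends $\sum_je_{c_j}$ to $\omega'$.
\end{proof}

\begin{Lem}\label{atoms}
Equality holds in \eqref{incl} if $\eta_1,\dots,\eta_l$ are atoms, not necessarily distinct, and no $0\prec\eta_i$ is a $p$-quotient.
\end{Lem}

\begin{proof}
We use induction on $l$. By Lemma \ref{neutral} and symmetry, we may assume that $l\ge2$ and that $0\prec\eta_l$ is a $q$-quotient, where $q\ne p$. By \eqref{lin} with $\beta=\delta=\eta_l$, each polynomial $z\mapsto d(a,b,z)$ with $a\mathrel{\eta_l}b$ acts as a translation on every $\eta_l$-class. These polynomials therefore generate a $q$-group $\Gamma$ of permutations of $Q$, whose orbits are the $\eta_l$-classes. Every $g\in\Gamma$ has the form $t(z,a)$, where $t$ is a term and $t(z,b)=z$ identically for some tuple $b\mathrel{\eta_l}a$.

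Let $\omega\in\bigcap_i\Delta(\eta_i)$. By induction $\omega\in\Delta(\eta_1,\dots,\eta_{l-1})$, so \eqref{tele} gives $\omega-g\omega\in\Delta(\eta_1,\dots,\eta_l)$ for all $g\in\Gamma$. Since $\omega\in\Delta(\eta_l)$, we have $\sum_gg\omega=0$. Thus $|\Gamma|\omega\in\Delta(\eta_1,\dots,\eta_l)$, and $|\Gamma|$ is invertible in $\FF_p$.
\end{proof}

Let $V_\theta$ be the space of functions $Q\to\FF_p$ that are constant on the $\theta$-classes. It is the annihilator of $\Delta(\theta)$.

\begin{Lem}\label{basis}
Suppose there is no $p$-quotient below $\nu\in\Con(\bQ)$. Then $\FF_p^Q$ has a basis that contains a basis of $V_\theta$ for every $\theta\le\nu$.
\end{Lem}

\begin{proof}
For $\theta\le\nu$, choose a complement $W_\theta$ of $\sum_{\theta<\eta\le\nu}V_\eta$ in $V_\theta$. Then $V_\theta=\sum_{\theta\le\eta\le\nu}W_\eta$, so it suffices to show that the sum of all the $W_\eta$ is direct.

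In a nontrivial relation, choose a nonzero summand $w\in W_\theta$ with $\theta$ minimal. Then $w\in\sum_{i=1}^lV_{\eta_i}$, where $\eta_i\le\nu$ and $\eta_i\not\le\theta$. Hence $w$ annihilates $\Delta(\eta_1,\dots,\eta_l)$. Choose $\mu_i$ with $\theta\prec\mu_i\le\theta\vee\eta_i$. As a function on $Q/\theta$, $w$ annihilates $\Delta(\mu_1/\theta,\dots,\mu_l/\theta)$, which equals $\bigcap_i\Delta(\mu_i/\theta)$ by Lemma \ref{atoms}. So $w\in\sum_iV_{\mu_i}$, contrary to the choice of $W_\theta$.
\end{proof}

The partition identity in the next proof is the one behind Frobenius $n$-homomorphisms; see \cite{BR}.

\begin{Lem}\label{few}
Suppose there is no $p$-quotient below $\nu$. Let $H=\sum_iH_i$, where $H_i\colon Q^n\to\FF_p$ factors through $(Q/\theta_i)^n$ for a congruence $\theta_i\le\nu$ with at most $a$ classes. If $H$ vanishes on all tuples with at most $(p-1)a^2$ distinct entries, then $H=0$.
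\end{Lem}

\begin{proof}
Let $\Omega$ be the basis of $\FF_p[Q]$ dual to the basis of Lemma \ref{basis}. For each $i$, at most $a$ members of $\Omega$ lie outside $\Delta(\theta_i)$. If $H\ne0$, then $H(\omega_1,\dots,\omega_n)\neq0$ for some $\omega_j\in\Omega$. Some $H_i$ is also nonzero at these arguments, so there are at most $a$ distinct vectors among the $\omega_j$.

Let $J_N$ be the intersection of the kernels of the maps $\FF_p[Q^N]\to\FF_p[(Q/\theta_i)^N]$. We claim that for every $\omega\in\FF_p[Q]$, the tensor $\omega^{\otimes N}$ is congruent modulo $J_N$ to a combination of tuples with at most $(p-1)a$ distinct entries.

We use induction on $N$, and may assume $N>(p-1)a$. For a partition $\pi$ of $[N]$, let $\omega_\pi$ be the image of $\omega^{\otimes|\pi|}$ under the map $Q^{|\pi|}\to Q^N$ that repeats entries along the blocks of $\pi$. The image of $\omega$ in $\FF_p[Q/\theta_i]$ can be written as $e_{y_1}+\dots+e_{y_s}$ with $s\le(p-1)a$. The image of $\omega_\pi$ is then the sum of the tuples $(y_{\varphi(1)},\dots,y_{\varphi(N)})$ over all $\varphi\colon[N]\to[s]$ that are constant on the blocks of $\pi$.

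Let $c_\pi$ be the value of the M\"obius function of the partition lattice between the discrete partition and $\pi$. By M\"obius inversion, the image of $\sum_\pi c_\pi\omega_\pi$ is the same sum taken over the injective $\varphi$, and there are none. Thus $\sum_\pi c_\pi\omega_\pi\in J_N$. The discrete partition contributes $\omega^{\otimes N}$. The induction hypothesis applies to all other terms, since repeating entries maps $J_{|\pi|}$ into $J_N$. This proves the claim.

Apply the claim to each group of equal vectors $\omega_j$. It expresses $H(\omega_1,\dots,\omega_n)$ as a combination of values of $H$ at tuples with at most $(p-1)a^2$ distinct entries. These values vanish, a contradiction.
\end{proof}

\section{Infinite chains of clones}

As in \cite{Idz,Bul}, our chains come from polynomials of growing degree. A \emph{congruence} of a clone is an equivalence relation that respects arities and composition.

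\begin{Lem}\label{chain}
Let $\bA$ be a finite algebra in a congruence modular variety.
\begin{enumerate}
\item If $\bA$ has a square, then some clone $C\supseteq\Clo(\bA)$ has a strictly increasing sequence of congruences ${\sim_1}\subset{\sim_2}\subset\cdots$.
\item If $\bA$ has finite type and an adjacent square, then $\LL(\bA)$ is infinite.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\alpha\prec\beta\le\gamma\prec\delta$ be a square in the subalgebra $\bB$. Every operation on $B/\alpha$ is induced by an operation on $A$ that preserves $B$ and $\alpha$. By taking full preimages of clones and of their congruences, we may therefore assume $\bB=\bA$ and $\alpha=0$.

For every $\delta$-class $X$ we have the $\FF_p$-vector space $M_X$ belonging to $\beta$, and $X/\gamma$ is an affine space over $\FF_p$. Let $C$ consist of the operations that preserve $\beta,\gamma,\delta$, satisfy \eqref{lin}, and induce an affine map on $Y/\gamma$ for every product $Y$ of $\delta$-classes. This is a clone containing $\Clo(\bA)$.

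We say that a map $h\colon Y\to M_X$ has \emph{degree at most $e$} if it factors through $Y/\gamma$ and is given there by polynomials of total degree at most $e$ in affine coordinates. Choose $o\in A$ and $0\ne v\in M_{o/\delta}$. Choose $\varphi\colon A\to\FF_p$ that induces an affine function on each $X/\gamma$ and is nonconstant on some $\delta$-class $X_0$. The operations
\[
g_e(x_1,\dots,x_e)=o+\varphi(x_1)\cdots\varphi(x_e)\,v
\]
belong to $C$, and the second summand has degree exactly $e$ on $X_0^e$.

(1) For $f,f'\in C$, put $f\sim_ef'$ if on each product of $\delta$-classes $f'=f+h$ with $h$ of degree at most $e$. This is an equivalence relation. If $f'=f+h$ and $f_j'=f_j+h_j$, then $\beta\le\gamma$ gives
\[
f'(f_1',\dots,f_n')=f(f_1,\dots,f_n)+L(h_1,\dots,h_n)+h(f_1,\dots,f_n).
\]
Since the $f_j$ are affine modulo $\gamma$, it follows that $\sim_e$ is a congruence. The operation $g_{e+1}$ is related to the constant $o$ by $\sim_{e+1}$ but not by $\sim_e$.

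(2) Now $\beta=\gamma$. Choose representatives $\tilde x$ of the $\beta$-classes, with $\tilde o=o$, and write $x=\tilde x+u(x)$. For $f\in C$ put $h_f(x)=u(f(\tilde x))$. By \eqref{lin},
\[
h_{f(f_1,\dots,f_n)}=h_f(f_1,\dots,f_n)+L(h_{f_1},\dots,h_{f_n}).
\]
So the $f\in C$ for which $h_f$ has degree at most $e$ on each product of $\delta$-classes form a clone $C_e$. We have $g_{e+1}\in C_{e+1}\setminus C_e$ and $\bigcup_eC_e=C$. As $\bA$ has finite type, $\Clo(\bA)\subseteq C_e$ for all large $e$.
\end{proof}

\section{A general bound}\label{bound}

Fix finite algebras $\bA_1,\dots,\bA_l$ of the same signature, and an integer $r\ge3$. Let $\mathcal S$ be the class of algebras isomorphic to a section of some $\bA_j$. Write $\bB^\circ$ for the reduct of $\bB$ whose basic operations are given by the terms in $r$ variables. We call a subuniverse of $\bB_1^\circ\times\dots\times\bB_m^\circ$, where $\bB_i\in\mathcal S$, \emph{bad} if it is not a subuniverse of $\bB_1\times\dots\times\bB_m$.

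In the next two lemmas we assume:
\begin{enumerate}
\item[(A)] The $\bA_j^\circ$ have a common $k$-cube term, and every bad subuniverse has $m\ge\max(3,k)$ factors.
\end{enumerate}
In particular, $\bB$ and $\bB^\circ$ have the same subuniverses and congruences for $\bB\in\mathcal S$. The first lemma adapts the analysis of critical relations in \cite{KS}.

\begin{Lem}\label{critical}
Suppose $\Clo(\prod_j\bA_j)$ is not generated by its $r$-ary functions. Then there are a bad subdirect product $\bR\le\prod_{i=1}^m\bB_i^\circ$, a prime $p$ and $\nu\in\Con(\bR)$ such that:
\begin{enumerate}
\item each $\bB_i^\circ$ has a monolith $\mu_i$, and $0\prec\mu_i$ is a $p$-quotient;
\item for each $i$, $\nu$ is the preimage of the centralizer $\nu_i$ of $\mu_i$ in $\bB_i^\circ$;
\item for each term $f$, some term $t$ of the reducts agrees with $f$ on all the algebras $\bB_i/\mu_i$.
\end{enumerate}
\end{Lem}

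\begin{proof}
For some $n$, the projections generate a bad subuniverse of $\prod_j(\bA_j^\circ)^{A_j^n}$. Let $b$ be least such that some bad subuniverse has all its factors of size at most $b$. Apply the same construction to the members of $\mathcal S$ of size less than $b$, which are finitely many up to isomorphism. The result is not bad, so every term agrees on all of them with a single term of the reducts. This will give (3).

Among the bad $R$ with all $|B_i|\le b$, choose $m$ minimal, then $\sum_i|B_i|$ minimal, and then $R$ maximal. Then $R$ is subdirect. Pick $s\notin R$ in the subalgebra of $\prod_i\bB_i$ generated by $R$. By maximality, every subuniverse of $\prod_i\bB_i^\circ$ properly containing $R$ contains $s$. By the minimality of $m$, for each $i$ there is $s^i\in R$ that differs from $s$ only in coordinate $i$.

We claim that no two elements of $R$ differ in exactly one coordinate. By symmetry it suffices to consider the first. Put
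\begin{align*}
T&=\{(c,c')\mid (c,u),(c',u)\in R\text{ for some }u\},\\
R'&=\{(c',u)\mid (c,u)\in R\text{ and }(c,c')\in T\text{ for some }c\}.
\end{align*}
Then $R'$ is a subuniverse of $\prod_i\bB_i^\circ$ containing $R$. If $s=(s_1,s')\in R'$, there are $(c,s'),(c,u),(s_1,u)\in R$, and \eqref{par} gives the contradiction
\[
s=P\bigl((c,s'),(c,u),(s_1,u),s^1,\dots,s^k\bigr)\in R.
\]
So $R'=R$. Hence $R$ is saturated in its first coordinate by the transitive closure of $T$, which is a congruence of $\bB_1$. Factoring out this congruence leaves $R$ bad, so it is trivial by minimality. This proves the claim.

Let $\theta\ne0$ be a congruence of $\bB_i$. By the claim, the $\theta$-saturation of $R$ in coordinate $i$ is larger than $R$. It therefore contains $s$, and the claim gives $s_i\mathrel\theta s^i_i$. So the pair $(s_i,s_i^i)$ generates a monolith $\mu_i$.

Let $\theta_i$ be the $i$th projection kernel of $\bR$, and let $\theta_i^*$ be the preimage of $\mu_i$. For $i\ne j$, let $\zeta$ be the congruence generated by $(s^i,s^j)$. Then $\zeta\le\theta_h$ for all $h\ne i,j$, so $\zeta\wedge\theta_i=0$ by the claim. Also $\zeta\vee\theta_i=\theta_i^*$. The same holds for $j$. Thus $0\prec\zeta$ and all the quotients $\theta_i\prec\theta_i^*$ are projective, and they have a common centralizer $\nu$, which lies above every $\theta_h$. Since $m\ge3$, we get $\zeta\le\nu$. Hence these quotients are abelian, and so they are $p$-quotients for a common $p$.
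\end{proof}

We next measure the difference between $f$ and $t$. For central extensions this is the idea of the difference clonoid; see \cite{Wyn}.

\begin{Lem}\label{defect}
In Lemma \ref{critical}, suppose that $[\mu_i,\nu_i]=0$ also holds in $\bB_i$, for all $i$. Let $f$ be an $n$-ary term that does not preserve $R$. Then there is a nonzero function $H=\sum_iH_i\colon R^n\to\FF_p$ such that:
\begin{enumerate}
\item $H(z)=0$ whenever $f(z)\in R$;
\item $H_i$ factors through $B_i^n$, and there $H_i(x+u)-H_i(x)$ depends only on $u$ and on the $\nu_i$-class of $x$. Here $x+u$ is as in \eqref{lin}, with $\beta=\mu_i$ and $\delta=\nu_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $z^0\in R^n$ with $f(z^0)\notin R$, take $t$ from Lemma \ref{critical}(3), and put $o=t(z^0)\in R$. Let $d$ be a difference term for the variety generated by the $\bA_j$. It preserves $R$, because $r\ge3$. The set $X=\prod_io_i/\mu_i$ is an $\FF_p$-vector space with zero $o$ and $d(x,y,z)=x-y+z$. The subspace $R\cap X$ omits $f(z^0)\in X$. Choose a linear form $\lambda$ on $X$ that vanishes on $R\cap X$ but not at $f(z^0)$, and define
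\[
H(z)=\lambda\bigl(d(f(z),t(z),o)\bigr).
\]
The argument of $\lambda$ lies in $X$, since $f$ and $t$ agree modulo each $\mu_i$. Clearly $H(z^0)\ne0$, and (1) holds. Write $\lambda=\sum_i\lambda_i$ according to the factors of $X$, and put $H_i(x)=\lambda_i(d(f(x),t(x),o_i))$. Then (2) follows from \eqref{lin}.
\end{proof}

\begin{Thm}\label{multi}
Let $\bA_1,\dots,\bA_l$ be squarefree algebras with a common $k$-cube term and with at most $a$ elements each, where $a\ge2$. Then $\Clo(\prod_j\bA_j)$ is generated by its functions of arity $r=a^{\max(3,k-1)}$.
\end{Thm}

\begin{proof}
We have $r\ge k+3$, and a bad subuniverse has more than $r$ elements. Hence (A) holds. For $\bB\in\mathcal S$, an instance of the term condition involves one distinguished pair and at most $a^2$ different further pairs. Identifying variables reduces it to a term in $a^2+1\le r$ variables. So $\bB$ and $\bB^\circ$ have the same commutator.

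Suppose the theorem fails, and apply Lemmas \ref{critical} and \ref{defect}. The function $H$ vanishes on all tuples with at most $r$ distinct entries. As the $\bA_j$ are squarefree, there is no $p$-quotient between $\mu_i$ and $\nu_i$. Let $\bQ$ be the image of $\bR$ in $\prod_i\bB_i^\circ/\mu_i$. By (JH), $\bQ$ has no $p$-quotient below the image of $\nu$.

Fix a position $j\in[n]$ and a pair $(c,c')\in\nu$. Consider the function
\[
H'=H|_{z_j=c}-H|_{z_j=c'}
\]
of the other $n-1$ arguments. By Lemma \ref{defect}(2), its $i$th summand factors through $(B_i/\mu_i)^{n-1}$. So $H'$ is a function on $Q^{n-1}$. It vanishes on all tuples with at most $r-1$ distinct entries, and $r-1\ge(p-1)a^2$ because $p\le a$. Lemma \ref{few} gives $H'=0$.

Thus $H$ factors through $(R/\nu)^n$. Since $|R/\nu|\le a$, every value of $H$ is taken at a tuple with at most $a$ distinct entries. Hence $H=0$, a contradiction.
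\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every expansion of $\bA$ is squarefree. Indeed, let $\alpha\prec\beta\le\gamma\prec\delta$ be a square of an expansion. In the corresponding subalgebra of $\bA$, the congruences $\beta/\alpha$ and $\delta/\gamma$ are still abelian with classes of $p$-power size, and $[\beta,\delta]\le\alpha$. Any covers $\alpha\prec\beta'\le\beta$ and $\gamma\prec\delta'\le\delta$ then give a square of $\bA$. Now apply Theorem \ref{multi} with $l=1$; the case $|A|=1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Assume (1). Since expansions of $\bA$ are squarefree, Theorem \ref{multi} gives (3), and hence (4). The algebra $\bA\otimes\two$ has a cube term, and its subuniverses are the sets $B\times\{0,1\}$ with $\bB\le\bA$. Their congruences are product congruences, with commutators computed componentwise. As $\two$ is simple and nonabelian, a square of $\bA\otimes\two$ would project to a square of $\bA$. So Theorem \ref{main} gives (2).

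Conversely, assume (2) or (4). Then $\LL(\bA)$ is finite, because inequivalent expansions $\bA'$ give inequivalent algebras $\bA'\otimes\two$ and $\bA'\times\bA'$. Every clone on a finite set is the intersection of a descending sequence of finitely related clones. So all expansions of $\bA$ are finitely related. A finitely related finite algebra in a congruence modular variety has a cube term \cite{Bar}, and so does a finite idempotent algebra whose expansions are all finitely related \cite{MMM}. Thus $\bA$ has a cube term.

Suppose $\bA$ has a square, and take $C$ and $\sim_e$ from Lemma \ref{chain}. The operations $f\times f'$ with $f\sim_ef'$ form the clone of a product of two expansions of $\bA$. These clones increase strictly with $e$, so (4) fails. Next consider the operations on $A\times\{0,1\}$ of the form
\[
(x,y)\mapsto(f_y(x),g(y)),
\]
where $g$ is Boolean, $f_y\in C$, and $f_y\sim_ef_{y'}$ for all $y,y'\in\{0,1\}^n$. Since $\sim_e$ is a congruence, they form a clone containing $\Clo(\bA\otimes\two)$. These clones also increase strictly, so (2) fails.
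\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
(1) Suppose $p^2$ divides the order of a nilpotent subring. The chief factors of its $p$-primary component are central of order $p$, so two consecutive ones form an adjacent square. Lemma \ref{chain} gives infinitely many expansions. Conversely, if there are infinitely many expansions, then by Theorem \ref{main} there is a square in some subring $B$. No chief factor of $B$ above its Jacobson radical is abelian. By Jordan--H\"older, $p^2$ divides the order of the radical, which is nilpotent.

(2) Finiteness of $\LL(\bA)$ forces a cube term, as in the previous proof. By Theorem \ref{main} and Lemma \ref{chain}, it remains to turn a square $\alpha\prec\beta\le\gamma\prec\delta$ in $\bB\le\bA$ into an adjacent one. Choose $\alpha'\ge\alpha$ maximal with $\beta\not\le\alpha'$, and put $\beta'=\alpha'\vee\beta$. Then $\beta'/\alpha'$ is the monolith of $\bB/\alpha'$, and $\alpha'\prec\beta'$ is perspective to $\alpha\prec\beta$. Let $\nu\ge\delta$ be their common centralizer.

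If $\nu=\beta'$, modularity gives $\gamma=\beta\vee(\gamma\wedge\alpha')$. So $\gamma\wedge\alpha'\prec\gamma$ is perspective to $\alpha\prec\beta$, and it forms an adjacent square with $\gamma\prec\delta$.

Otherwise choose $\beta'\prec\delta'\le\nu$. In a residually small modular variety the centralizer of an abelian monolith is abelian \cite[Chapter 10]{FM}. By \eqref{lin}, the primary components of the classes of $\nu/\alpha'$ define congruences of $\bB/\alpha'$. As this algebra is subdirectly irreducible, only the prime $p$ occurs. Hence $\alpha'\prec\beta'\prec\delta'$ is an adjacent square.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
Let $\bA$ be a nilpotent Mal'cev algebra of squarefree order. Refine a central series to a maximal chain of congruences. All classes of a central congruence have the same size, so the class sizes of the successive quotients are distinct primes. On a subalgebra, each step of the chain either collapses or keeps its class size. By Jordan--H\"older, no chain of congruences of a subalgebra contains two $p$-quotients for the same $p$. Thus $\bA$ is squarefree. By Theorem \ref{main}, all the clones in question are generated in arity $|A|^3$.
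\end{proof}

\begin{Exa}\label{example}
Let $\mathbf W$ be the algebra on $\FF_2^3$ whose $n$-ary term operations are
\[
(x,y,z)\mapsto\bigl(\ell(x),\ g(x,y),\ \ell'(z)+h(x,y)\bigr)\qquad(x,y,z\in\FF_2^n),
\]
with $\ell,\ell'$ affine and $g,h$ arbitrary. Its clone is generated by addition, the constants, and the operations with values $(x_1,0,0)$, $(0,x_1,0)$, $(0,0,y_1)$ and $(0,y_1y_2,0)$. It has no proper subalgebras, and its congruences form a chain $0\prec\beta\prec\gamma\prec1$ whose middle quotient is nonabelian. The two outer quotients form its only square.

If an expansion has a square, then it preserves $\beta$ and $\gamma$, with $[\beta,1]=0$ and $[1,1]\le\gamma$. By \eqref{lin} it is term equivalent to $\mathbf W$. So all proper expansions are squarefree, and $\LL(\mathbf W)$ is finite by the arity bound of Theorem \ref{main}. On the other hand, $\mathbf W\otimes\two$ also has a finitely generated clone and no adjacent square, but it has infinitely many expansions by Theorem \ref{equiv}.
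\end{Exa}

\section{A sharp bound for groups}\label{sgroups}

Groups of squarefree order are solvable. By \cite{Kov}, a finite solvable group whose Sylow subgroups are $e$-generated is $(e+1)$-generated. Hence groups of squarefree order are $2$-generated, and solvable groups of cubefree order are $3$-generated. This allows us to replace Lemma \ref{few} by a sharper test.

\begin{Lem}\label{three}
Let $T$ be a finite group of order prime to $p$. Let $H\colon T^n\to\FF_p$ be a sum of functions $H_K$ that factor through $(T/K)^n$, where $K$ ranges over normal subgroups of squarefree index. If $H$ vanishes on $U^n$ for every $3$-generated subgroup $U$, then $H=0$.
\end{Lem}

\begin{proof}
Choose $K$ of largest index with $H_K\neq0$, and suppose $K\ne T$. We show that $H_K$ is a sum of functions belonging to larger normal subgroups. Repeating this step shows that $H$ is constant, and hence zero.

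Let $N_j=K_j/K$, for $j\in[s]$, be the minimal normal subgroups of $T/K$. They have distinct prime orders and commute with each other. For $N\trianglelefteq T$, let $E_N$ be the operator that averages a function over the cosets of $N$ in every argument. Then $E_NE_{N'}=E_{NN'}$. So $E_K\prod_j(1-E_{K_j})$ annihilates every function that factors through a power of $T/K'$ with $K'\not\le K$. This covers all the other $K'$ that occur in $H$.

Let $w$ be an $n$-tuple of group words in three variables. Since $H\circ w=0$, we obtain $\prod_j(1-E_{K_j})(H_K\circ w)=0$.

For a function $F$ on $(T/K)^m$, the equation $\prod_j(1-E_{K_j})F=0$ is equivalent to
\begin{equation}\label{cube}
\sum_{I\subseteq[s]}(-1)^{|I|}F\Bigl(\prod_{j\in I}u_j\cdot y\Bigr)=0
\qquad\bigl(u_j\in N_j^m,\ y\in(T/K)^m\bigr).
\end{equation}
One direction follows by averaging over the $u_j$. The other holds because the difference operator in direction $u_j$ annihilates the image of $E_{K_j}$.

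The families $(\prod_{j\in I}u_j\cdot y)_{I\subseteq[s]}$ with $u_j\in N_j$ and $y\in T/K$ form a solvable group of cubefree order $|T/K|\prod_j|N_j|$. So any $n$ of them are words in three of them. Therefore each instance of \eqref{cube} for $H_K$ is an instance for some $H_K\circ w$. It follows that $\prod_j(1-E_{K_j})H_K=0$, and expanding the product gives the required expression for $H_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
If $p^2$ divides $|G|$, a subgroup of order $p^2$ has an adjacent square, and Lemma \ref{chain} applies.

Now let $|G|$ be squarefree and let $\bA_1$ be an expansion of $\bG$. We use Section \ref{bound} with $l=1$, $k=2$, $r=3$ and $d(x,y,z)=xy^{-1}z$. Substituting group words into a term gives:
\begin{enumerate}
\item[(B)] If $R$ is a subuniverse of a product of reducts and the entries of $z$ lie in a $3$-generated subgroup of $R$, then $f(z)\in R$ for every term $f$.
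\end{enumerate}
Subgroups of a product of two sections have cubefree order, so (A) holds. Suppose that $\Clo(\bA_1)$ is not generated by its ternary functions, and apply Lemma \ref{critical}.

We first show that $[\mu_i,\nu_i]=0$ in $\bB_i$. Let $M_i$ and $N$ be the classes of $1$ modulo $\mu_i$ and $\nu_i$. Then $M_i$ has order $p$ and is central in $N$. So $N=M_i\times N'$ for a normal subgroup $N'$ of $B_i$ of order prime to $p$. The relation \eqref{graph} is
\[
\Gamma=\{(uy,y,wy,uwy)\mid u\in M_i,\ w\in N,\ y\in B_i\},
\]
and it is a subuniverse of $(\bB_i^\circ)^4$. For an $n$-ary term $f$, put $L_y(u)=f(uy)f(y)^{-1}\in M_i$. Then $f$ preserves $\Gamma$ if and only if
\begin{equation}\label{shift}
L_{wy}(u)=L_y(u)\qquad(u\in M_i^n,\ w\in N^n,\ y\in B_i^n).
\end{equation}
The subgroups of $\Gamma$ defined by $w\in N'$ and by $w=u$ have cubefree order. By (B), equation \eqref{shift} holds for $w\in(N')^n$ and for $w=u$. In additive notation, the second case, at the base point $vy$, reads
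\[
L_y(v+2u)-2L_y(v+u)+L_y(v)=0\qquad(u,v\in M_i^n).
\]
For odd $p$ this makes $L_y$ linear, which gives \eqref{shift} for $w\in M_i^n$. For $p=2$ we have $B_i\cong\ZZ_2\times B'$ as a group, with $|B'|$ odd. The subgroup of $\Gamma$ defined by $w\in M_i$ is then isomorphic to $\ZZ_2^3\times B'$. It is $3$-generated, so (B) gives the same conclusion. As $N=M_iN'$, this proves \eqref{shift}.

We may therefore take $H$ from Lemma \ref{defect}. By (B), it vanishes on tuples from $3$-generated subgroups of $R$. Put $M=R\cap\prod_iM_i$. If the $j$th entry of $z\in R^n$ is multiplied on the left by $u\in M$, the change in $H(z)$ depends only on $j$, $u$ and the $\nu$-class of $z$. The group $R/\nu$ has squarefree order, so some $2$-generated subgroup $U\le R$ maps onto it. We may compute the change with $z\in U^n$, and then it is zero because $\langle U,u\rangle$ is $3$-generated. Thus $H$ is constant on the cosets of $M^n$.

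The group $R/M$ has order prime to $p$, so $M$ has a complement $T$ by the Schur--Zassenhaus theorem. Lemma \ref{three} shows that $H$ vanishes on $T^n$. Hence $H=0$, a contradiction. So every clone above $\Clo(\bG)$ is generated by its ternary functions, and $\LL(\bG)$ is finite.

Finally let $G=S_3$, and identify $A_3$ with $\ZZ_3$. Let $C$ be the clone of operations that commute with conjugation, preserve congruence modulo $A_3$, and restrict to homomorphisms $A_3^n\to A_3$. It contains $\Clo(\bG)$.

We claim that every binary $f\in C$ is affine on each coset of $A_3^2$. A coset other than $A_3^2$ has a representative $y\in\{1,\tau\}^2$, where $\tau$ is a transposition. Put $L(u)=f(uy)f(y)^{-1}$. Conjugation by $\tau$ gives $L(-u)=-L(u)$. Conjugation by a $3$-cycle gives $L(u+v)=L(u)+c$ for a fixed $v\ne0$ and a fixed $c$. For $u_0$ independent of $v$, we get $L(iu_0+jv)=iL(u_0)+jc$ for all $i,j\in\{0,\pm1\}$. This proves the claim.

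Being affine on all cosets is preserved by composition in $C$. However, $C$ contains the operation $g$ with $g(x,y,z)=y$ if $x\notin A_3$, $y\in A_3$ and $z\in A_3\setminus\{1\}$, and with value $1$ otherwise. On the coset $\tau A_3\times A_3^2$ it is the polynomial $yz^2$ over $\ZZ_3$. Hence $C$ is not generated by its binary functions.
\end{proof}

\end{document}
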